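\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathfrak G}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ba}{\mathbf a}
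\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MultiProj}{MultiProj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}

\title[$K$-polynomials of Kazhdan--Lusztig varieties]{On the support of the $K$-polynomials of Kazhdan--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 13D40, 05E14, 52B40}
\keywords{Kazhdan--Lusztig varieties, Grothendieck polynomials, equivariant $K$-theory, multidegrees, $M^\natural$-convex sets}

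\begin{document}

\begin{abstract}
The twisted $K$-polynomial of every Kazhdan--Lusztig variety of type $A$ has $M^\natural$-convex support, for a class of multigradings that includes the grading by simple roots.
Cid-Ruiz's theorem on double Grothendieck polynomials is the case of one fixed point and one grading.
The statement fails in every other finite simply laced type, and it cannot be strengthened to the Lorentzian property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS} record the Hilbert series of matrix Schubert varieties \cite{KM}.
A matrix Schubert variety is the transversal slice to a Schubert variety at one particular torus-fixed point.
The slices at arbitrary fixed points are the Kazhdan--Lusztig varieties, and their $K$-polynomials are the restrictions of Schubert classes in equivariant $K$-theory (see \cite{BR,Knutson,WY}).
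This paper concerns the supports of all these polynomials.

We begin with the definitions.
Let $\ell$ be the length function of $S_n$, let $w_0$ be its longest element, and let $\partial_i=(1-s_i)/(x_i-x_{i+1})$ be the divided difference in the variables $\bx$.
The double Grothendieck polynomials $\G_w(\bx;\by)$ are given by
\begin{equation}\label{eq:groth}
\G_{w_0}=\prod_{i+j\le n}(x_i+y_j-x_iy_j),\qquad
\G_{ws_i}=\partial_i\big((1-x_{i+1})\G_w\big)\quad\text{when } \ell(ws_i)<\ell(w).
\end{equation}

\begin{definition}[Kazhdan--Lusztig varieties]
Let $w\le v$ in the Bruhat order of $S_n$.
Write $b\prec a$ if $b<a$ and $v^{-1}(a)<v^{-1}(b)$; this is a strict partial order on $[n]=\{1,\ldots,n\}$.
Let $\Omega_v$ be the affine space of $n\times n$ matrices whose $(i,j)$ entry is $1$ if $j=v(i)$, a free coordinate $z_{ij}$ if $j\prec v(i)$, and $0$ otherwise.
The \emph{Kazhdan--Lusztig variety} $\cN_{v,w}\subseteq\Omega_v$ consists of the matrices whose northwest $i\times j$ submatrix has rank at most $\#\{k\le i\mid w(k)\le j\}$ for all $i,j$.
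\end{definition}

For the grading $\deg(z_{ij})=\ee_{v(i)}-\ee_j\in\ZZ^n$, the $K$-polynomial of $\cN_{v,w}$ is
\begin{equation}\label{eq:Kvw}
K_{v,w}(\bt)\;=\;\G_w\big(1-t_{v(1)},\ldots,1-t_{v(n)};\;1-t_1^{-1},\ldots,1-t_n^{-1}\big);
\end{equation}
see \cite{BR} and \cite[\S4]{WY}.
To obtain a twisted $K$-polynomial one has to choose a positive grading.

\begin{definition}[Admissible gradings]\label{def:adm}
A list $\bd=(\bd_1,\ldots,\bd_n)$ of vectors in $\ZZ^m$ is \emph{admissible for $v$} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] $\bd_a-\bd_b\in\NN^m\setminus\{\zero\}$ whenever $b\prec a$.
\item[(A2)] Any two of the $\bd_a$ are coordinatewise comparable or differ by a vector $\ee_i-\ee_j$.
\end{enumerate}
We then set $\deg(z_{ij})=\bd_{v(i)}-\bd_j$.
The \emph{twisted $K$-polynomial} of $\cN_{v,w}$ for this grading is
$$
\G^{\bd}_{v,w}(\bx)\;:=\;K_{v,w}\big((\one-\bx)^{\bd_1},\ldots,(\one-\bx)^{\bd_n}\big)\;\in\;\ZZ[x_1,\ldots,x_m].
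$$
\end{definition}

A polynomial has a \emph{saturated Newton polytope} (SNP) if its support contains all lattice points of its convex hull \cite{MTY}.
Any polynomial with $M^\natural$-convex support has this property.
The support is known to be $M^\natural$-convex for Schubert polynomials \cite{FMS}, double Schubert polynomials \cite{CCMM}, and twisted $K$-polynomials of multiplicity-free varieties \cite{KMF}.
Nguyen-Dang and Wang \cite{NW} proved it for ordinary Grothendieck polynomials by showing that their normalized homogenizations are Lorentzian, and Cid-Ruiz \cite[Theorem A]{CR} proved it for double Grothendieck polynomials.

Our main result extends the last theorem to every fixed point and every admissible grading.

\begin{headthm}\label{thm:main}
Let $w\le v$ in $S_n$, and let $\bd$ be admissible for $v$.
Then the support of $\G^{\bd}_{v,w}$ is $M^\natural$-convex.
In particular, $\G^{\bd}_{v,w}$ has SNP.
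\end{headthm}

To recover \cite[Theorem A]{CR}, regard $w\in S_n$ as an element of $S_{2n}$ and take
$$
v=(n+1,\ldots,2n,1,\ldots,n),\qquad \bd_j=-\ee_{n+j},\qquad \bd_{n+i}=\ee_i\qquad(i,j\in[n]).
$$
Then $\G^{\bd}_{v,w}=\G_w(\bx;\by)$ with $y_j=x_{n+j}$.
The list $\bd_a=\ee_1+\cdots+\ee_{a-1}$, which is the grading by simple roots, is admissible for all $v$ at once.
It gives the following statement about the Schubert variety $X^w$ of codimension $\ell(w)$ in the flag variety.

\begin{headcor}\label{cor:roots}
Let $w\le v$ in $S_n$.
Write the restriction $[\mathscr O_{X^w}]|_v$ in torus-equivariant $K$-theory as a polynomial in $1-e^{-\alpha_1},\ldots,1-e^{-\alpha_{n-1}}$, where the $\alpha_i$ are the simple roots.
This polynomial has $M^\natural$-convex support, and one of its monomials is divisible by all the others.
\end{headcor}

These are the variables of the positivity theorem of Anderson, Griffeth, and Miller \cite{AGM}.
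The lowest-degree part of the polynomial is the restriction in equivariant cohomology.
For that part, SNP was conjectured in \cite[Conjecture 2.16]{RYY} and follows from \cite{CCC}.

Theorem \ref{thm:main} is sharp in three respects (see Appendix \ref{sec:sharp}).
\begin{enumerate}
\item[(i)] No further difference vector can be allowed in (A2).
\item[(ii)] The normalized homogenization need not be Lorentzian, even in Corollary \ref{cor:roots}.
\item[(iii)] Among the irreducible finite simply laced types, the theorem holds only in type $A$. The $M^\natural$-convexity in Corollary \ref{cor:roots} already fails in types $D_n$ $(n\ge5)$, $E_6$, $E_7$, and $E_8$.
\end{enumerate}
We do not settle the types that are not simply laced, apart from the Gorenstein case (Corollary \ref{cor:gor}).

The substitution \eqref{eq:Kvw} causes cancellation, so Theorem \ref{thm:main} cannot be read off from the support of $\G_w$.
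Moreover, the argument of \cite{CR} rests on the theorem of \cite{NW} and on the top-degree factorization of \cite{PSW}, both of which concern matrix Schubert varieties only.
We keep the rigidity theorem of \cite{CR} and replace these two inputs.
First, torsion-freeness of the canonical module reduces the problem to the maximal elements of the support (Theorem \ref{thm:criterion}).
Second, up to a monomial and a scalar, the whole $K$-polynomial $K_{v,w}$ is the \emph{multidegree} of another irreducible variety (Theorem \ref{thm:cycle}).
This variety is built from the co-row bundles of \cite{NW}.
Related passages from $K$-theory to cohomology occur in \cite{BEST} for matroids and in \cite{Yu} for top-degree parts of Lascoux polynomials.

\medskip
\noindent\textbf{Convention.}
We work over $\CC$.

\medskip
\noindent\textbf{Outline.}
Section \ref{sec:convex} collects facts from discrete convexity.
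Section \ref{sec:criterion} contains the reduction to maximal elements, and Section \ref{sec:cycle} the multidegree formula.
Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:roots}.
Appendix \ref{sec:sharp} gives the counterexamples.

\section{\texorpdfstring{$M^\natural$}{M-natural}-convex sets}\label{sec:convex}

Our references for this section are \cite{Fujishige,Murota}.
We order $\ZZ^m$ coordinatewise.
For $\ba\in\ZZ^m$ and $I\subseteq[m]$, let $\ba_I\in\ZZ^I$ be the restriction of $\ba$, and put $\ba(I):=\sum_{i\in I}a_i$ and $|\ba|:=\ba([m])$.
For a finite set $C\subset\ZZ^m$ and $\lambda\in\RR^m$, let $C^\lambda$ be the set of $\bc\in C$ that maximize $\lambda\cdot\bc$.

\begin{definition}
A finite nonempty set $C\subset\ZZ^m$ is \emph{$M$-convex} if, whenever $\ba,\bb\in C$ and $a_i>b_i$, some index $j$ with $a_j<b_j$ satisfies $\ba-\ee_i+\ee_j\in C$ and $\bb+\ee_i-\ee_j\in C$.
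Its \emph{rank function} is $\rk_C(I):=\max\{\bc(I)\mid\bc\in C\}$.
A set $S\subset\ZZ^m$ is \emph{$M^\natural$-convex} if $\{(\ba,-|\ba|)\mid\ba\in S\}$ is $M$-convex.
\end{definition}

\begin{remark}\label{rem:facts}
Let $C$ be $M$-convex. Then $|\bc|$ is constant on $C$, and the following facts are standard.
\begin{enumerate}
\item[(i)] For each ordering of $[m]$ there is $\bc\in C$ with $\bc(I)=\rk_C(I)$ for all initial segments $I$. This point lies in $C^\lambda$ for every $\lambda$ that weakly decreases along the ordering.
\item[(ii)] A vector $\ba\in\ZZ^m$ lies below a point of $C$ if and only if $\ba(I)\le\rk_C(I)$ for all $I$.
\item[(iii)] The set $C^\lambda$ is a product $\prod_L C_L$ of $M$-convex sets $C_L\subset\ZZ^L$, where $L\subseteq[m]$ runs over the level sets of $i\mapsto\lambda_i$.
\item[(iv)] $M$-convexity is preserved by translation, negation, Minkowski sums, and linear maps that send standard basis vectors to standard basis vectors.
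\item[(v)] The maximal elements of an $M^\natural$-convex set form an $M$-convex set.
\end{enumerate}
\end{remark}

We also need the following form of the description of generalized polymatroids by compatible pairs of rank functions.

\begin{lemma}[{\cite[Lemma 2.4]{CR}}]\label{lem:pair}
Let $B,T\subset\NN^m$ be $M$-convex, and suppose that
$$
\rk_T(I\cup\{i\})-\rk_T(I)\;\ge\;\rk_B(I\cup\{i\})-\rk_B(I)\qquad\text{for all } I\subset[m],\ i\notin I.
$$
Then the vectors of $\NN^m$ lying above a point of $B$ and below a point of $T$ form an $M^\natural$-convex set.
\end{lemma}

\section{Standardization and the maximal elements of the support}\label{sec:criterion}

Let $R=\CC[z_1,\ldots,z_N]$ be positively $\NN^m$-graded, meaning that $\bg_k:=\deg(z_k)\in\NN^m\setminus\{\zero\}$ for all $k$.
The $K$-polynomial of a finitely generated $\ZZ^m$-graded $R$-module $M$ is
$$
\K_R(M;\bq)\;:=\;\operatorname{Hilb}_M(\bq)\prod_{k=1}^N(1-\bq^{\bg_k}).
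$$
Let $A$ be the quotient of $R$ by a homogeneous prime ideal of codimension $c$.
The \emph{multidegree} $\C(A;\bx)$ is the part of $\K_R(A;\one-\bx)$ of degree $c$.
It is nonzero and has nonnegative coefficients.
If $M$ is an $A$-module, then
\begin{equation}\label{eq:lowest}
\K_R(M;\one-\bx)\;=\;\rank_A(M)\,\C(A;\bx)+(\text{terms of degree}>c)
\end{equation}
as power series; see \cite[\S8.5]{MS}.

\begin{definition}
Let $\cS_A:=\Supp\K_R(A;\one-\bx)$ and $B_A:=\Supp\C(A;\bx)$, and let $T_A$ be the set of coordinatewise maximal elements of $\cS_A$.
\end{definition}

The substitution $\bq=\one-\bx$ is triangular for the coordinatewise order.
Hence $T_A$ is also the set of maximal elements of $\Supp\K_R(A;\bq)$.
The goal of this section is the following criterion.

\begin{theorem}\label{thm:criterion}
Suppose that $A$ has rational singularities.
Then $\cS_A$ is $M^\natural$-convex if and only if $T_A$ is $M$-convex.
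\end{theorem}

We use two known results.
The first needs no hypothesis on singularities, and the second refines a positivity theorem of Brion \cite{Brion}.

\begin{theorem}[{Caminata--Cid-Ruiz--Conca \cite[\S7]{CCC}; see also \cite[Theorem 3.5]{CLM}}]\label{thm:CCC}
The multidegree of a homogeneous prime ideal in a positively $\NN^m$-graded polynomial ring has $M$-convex support.
\end{theorem}

\begin{theorem}[{Cid-Ruiz \cite[Theorem 3.2]{CR}}]\label{thm:rigidity}
Let $X\subseteq\PP^{k_1}\times\cdots\times\PP^{k_m}$ be an integral subvariety with rational singularities and with Hilbert polynomial $\sum_{\bn}e_{\bn}\prod_i\binom{t_i+n_i}{n_i}$.
Put $H:=\{\bn\mid e_\bn\ne0\}$ and $H':=\{\bn\in H\mid |\bn|=\dim X\}$.
Then every point of $H$ lies below a point of $H'$.
Moreover, $H$ contains every lattice point that lies above a point of $H$ and below a point of $H'$.
\end{theorem}

The next proposition extends \cite[Propositions 4.1 and 4.3]{CR} to arbitrary positive gradings, by the same method.

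\begin{proposition}\label{prop:box}
If $A$ has rational singularities, then
$$
\cS_A\;=\;\{\ba\in\NN^m\mid \bb\le\ba\le\bc\ \text{ for some }\bb\in B_A,\ \bc\in T_A\}.
$$
\end{proposition}

\begin{proof}
For each $k$, let $\mu_k$ and $\mu_k'$ be squarefree monomials of degree $\bg_k$ in new variables, where each new variable has some degree $\ee_i$ and occurs in only one of these monomials.
Let $S$ be the polynomial ring in the new variables and in at least one further variable of each degree $\ee_i$.
Say that $S$ has $k_i+1$ variables of degree $\ee_i$.
We add enough further variables that $\bk=(k_1,\ldots,k_m)$ lies above every point of $\cS_A$.

The graded map $R\to S$, $z_k\mapsto\mu_k+\mu_k'$, is flat, because the polynomials $\mu_k+\mu'_k$ are nonconstant and involve disjoint sets of variables.
Each geometric fiber is the product of an affine space and of hypersurfaces $\{\mu_k+\mu_k'=\gamma\}$, and these hypersurfaces are integral.
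Such a hypersurface is smooth if $\gamma\ne0$ or $|\bg_k|=1$.
Otherwise it is a binomial hypersurface that is singular only in codimension three, hence a normal toric variety.
So all fibers are geometrically integral with rational singularities.
It follows that $A':=S\otimes_RA$ is a domain, and it has rational singularities by \cite[Th\'eor\`eme 5]{Elkik}.
By flatness, $A'$ has the same codimension and $K$-polynomial as $A$.

The further variables are nonzero in $A'$, so $X:=\MultiProj(A')\subseteq\prod_i\PP^{k_i}$ is nonempty.
An open subset of $\Spec(A')$ is a Zariski locally trivial $(\CC^*)^m$-bundle over $X$.
Thus $X$ is integral of dimension $|\bk|-c$ and has rational singularities.
If $\K_R(A;\one-\bx)=\sum_\ba \gamma_\ba\bx^\ba$, then
$$
\operatorname{Hilb}_{A'}(\bq)\;=\;\sum_\ba \gamma_\ba\prod_{i=1}^m(1-q_i)^{-(k_i-a_i+1)}.
$$
Hence $e_{\bk-\ba}=\gamma_\ba$, so that $H=\bk-\cS_A$ and $H'=\bk-B_A$.
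Now apply Theorem \ref{thm:rigidity}.
\end{proof}

The canonical module supplies the compatibility between $B_A$ and $T_A$.

\begin{lemma}\label{lem:canonical}
Suppose that $A$ is Cohen--Macaulay, and let $[m]=I\sqcup J$.
If $\bb\in\cS_A$ minimizes $\bb(J)$ on $\cS_A$, then there is $\ba\in\cS_A$ that maximizes $\ba(I)$ on $\cS_A$ and satisfies $\ba_J=\bb_J$.
\end{lemma}

\begin{proof}
For a finitely generated graded $R$-module $M$ and $\bp\in\ZZ^I$, let $M_\bp$ be the sum of the graded pieces whose degree restricts to $\bp$.
The ring $R_\zero$ is a positively $\NN^J$-graded polynomial ring, and each $M_\bp$ is a finitely generated $R_\zero$-module.
The domain $A_\zero$ is a quotient of $R_\zero$, say of codimension $c_0$.
Comparing Hilbert series gives
\begin{equation}\label{eq:slices}
\K_R(M;\bq)\;=\;\prod_{z_k\notin R_\zero}(1-\bq^{\bg_k})\cdot\sum_{\bp\in\ZZ^I}\bq_I^{\bp}\,\K_{R_\zero}(M_\bp;\bq_J).
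\end{equation}

Write $\K_R(A;\bq)=\sum_\bp\bq_I^\bp F_\bp(\bq_J)$.
By \eqref{eq:slices}, each $F_\bp$ is a finite $\ZZ[\bq_J]$-linear combination of $K$-polynomials of $A_\zero$-modules.
So \eqref{eq:lowest} gives integers $\gamma_\bp$ such that $F_\bp(\one-\bx_J)$ equals $\gamma_\bp\,\C(A_\zero;\bx_J)$ up to terms of degree greater than $c_0$.
With $Q(\bx_I):=\sum_\bp\gamma_\bp(\one-\bx_I)^\bp$, we obtain
\begin{equation}\label{eq:factor}
\K_R(A;\one-\bx)\;=\;Q(\bx_I)\,\C(A_\zero;\bx_J)+(\text{terms of degree}>c_0\text{ in }\bx_J).
\end{equation}

Fix $\bp$ with $F_\bp\ne0$ and $|\bp|$ as large as possible.
Then $|\bp|$ is the maximum of $\ba(I)$ on $\cS_A$.
We claim that $\gamma_\bp\ne0$.
Let $\omega$ be the canonical module of $A$, and let $\bg:=\sum_k\bg_k$.
Since $A$ is Cohen--Macaulay, dualizing its minimal free resolution gives
$$
\K_R(\omega;\bq)\;=\;(-1)^c\,\bq^{\bg}\,\K_R(A;\bq^{-1}).
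$$
Thus $\bp':=\bg_I-\bp$ has the least total degree among the exponents of $\bq_I$ in $\K_R(\omega;\bq)$.
The product in \eqref{eq:slices} is $1$ plus terms of positive degree in $\bq_I$.
Comparing the parts of lowest degree in $\bq_I$, we find
$$
\K_{R_\zero}(\omega_{\bp'};\bq_J)\;=\;(-1)^c\,\bq_J^{\bg_J}\,F_\bp(\bq_J^{-1})\;\ne\;0.
$$
As $\omega$ is torsion-free over $A$, the nonzero module $\omega_{\bp'}$ is torsion-free over $A_\zero$, and so it has positive rank.
By \eqref{eq:lowest}, its $K$-polynomial vanishes to order exactly $c_0$ at $\bq_J=\one$.
The same is then true of $F_\bp$, which proves the claim.

By the maximality of $|\bp|$, the coefficient of $\bx_I^\bp$ in $Q$ is $\pm\gamma_\bp\neq 0$.
Now \eqref{eq:factor} shows that the minimizers of $\bb(J)$ on $\cS_A$ form the set $\Supp Q\times\Supp\C(A_\zero;\bx_J)$.
Hence we may take $\ba=(\bp,\bb_J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
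Necessity is Remark \ref{rem:facts}(v).
Suppose that $T:=T_A$ is $M$-convex.
The set $B:=B_A$ is $M$-convex by Theorem \ref{thm:CCC}.
Let $I\subset[m]$ and $i\in J:=[m]\setminus I$.
By Remark \ref{rem:facts}(i), some $\bb\in B$ attains $\rk_B$ on both $I$ and $I\cup\{i\}$.
This point minimizes $\bb(J)$ on $B$, and hence on $\cS_A$ by Proposition \ref{prop:box}.
Rational singularities are Cohen--Macaulay, so Lemma \ref{lem:canonical} gives $\ba\in\cS_A$ with $\ba(I)=\rk_T(I)$ and $a_i=b_i$.
Therefore
$$
\rk_T(I\cup\{i\})-\rk_T(I)\;\ge\;a_i\;=\;b_i\;=\;\rk_B(I\cup\{i\})-\rk_B(I).
$$
Lemma \ref{lem:pair} and Proposition \ref{prop:box} finish the proof.
\end{proof}

\begin{corollary}\label{cor:gor}
If $A$ is Gorenstein with rational singularities, then $\cS_A$ is $M^\natural$-convex.
This applies to Gorenstein Kazhdan--Lusztig varieties of every finite type, with any positive grading.
\end{corollary}

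\begin{proof}
Since $\omega$ is a shift of $A$, we have $\K_R(A;\bq)=\pm\bq^{\bc}\K_R(A;\bq^{-1})$ for some $\bc$.
As $\K_R(A;\bq)$ is a polynomial with constant term $1$, this forces $T_A=\{\bc\}$.
For the last sentence, the product of a Kazhdan--Lusztig variety with an affine space is open in a Schubert variety \cite[Lemma A.4]{KL}, and Schubert varieties have rational singularities \cite[\S3.4]{BK}.
\end{proof}

\section{\texorpdfstring{$K$}{K}-polynomials as multidegrees}\label{sec:cycle}

Fix $w\le v$ in $S_n$, and let $\delta:=(n-1,\ldots,1,0)$.
Let $R'$ be the $\ZZ^n$-graded polynomial ring in the coordinates $z_{ij}$ of $\Omega_v$, with $\deg(z_{ij})=\ee_{v(i)}-\ee_j$, and in $n-j$ further variables of degree $\ee_j$ for each $j\in[n]$.

Multidegrees make sense for arbitrary $\ZZ^n$-gradings, and they agree with torus-equivariant Chow classes (see \cite[\S8.5]{MS} and \cite[Remark 4.1]{CLM}).
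Changing the grading by a linear map changes the multidegree by the corresponding linear substitution.

\begin{theorem}\label{thm:cycle}
There are a homogeneous prime ideal $\mathfrak q\subset R'$ and an integer $\kappa>0$ such that
$$
(-1)^{\ell(w)}\,\bt^\delta\,K_{v,w}(\bt)\;=\;\kappa\,\C(R'/\mathfrak q;\bt).
$$
\end{theorem}

Notice that the $t_j$ play the role of characters on the left and of first Chern classes on the right.

\begin{proof}
\emph{Step 1: the recursion.}
For $y\in S_n$, put
$$
P_y(\bu;\bt)\;:=\;(-1)^{\ell(y)}\,\bt^\delta\,\G_y(1-u_1,\ldots,1-u_n;\,1-t_1^{-1},\ldots,1-t_n^{-1}).
$$
From now on $\partial_i$ denotes the divided difference in $\bu$.
The substitution $x_i=1-u_i$ changes the sign of a divided difference, so \eqref{eq:groth} becomes
\begin{equation}\label{eq:P}
P_{w_0}=\prod_{i+j\le n}(u_i-t_j),\qquad P_{ys_i}=\partial_i(u_{i+1}P_y)\quad\text{when }\ell(ys_i)<\ell(y).
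\end{equation}
The left side of the theorem is $P_w(t_{v(1)},\ldots,t_{v(n)};\bt)$.

Let $\mathsf T=(\CC^*)^n$ act on $V=\CC^n$ so that the basis vector $\varepsilon_j$ has weight $-t_j$.
Let $\Fl$ be the variety of complete flags in $V$, with tautological subbundles $\mathscr F_i$.
We interpret $u_i$ as $c_1^{\mathsf T}\big((\mathscr F_i/\mathscr F_{i-1})^\vee\big)\in A_{\mathsf T}^*(\Fl)$.
Let $E\in\Fl$ be the flag $E_k=\langle\varepsilon_{n-k+1},\ldots,\varepsilon_n\rangle$, and let $\mathsf B\subset GL(V)$ be its stabilizer.
Then $P_{w_0}$ is the class of the point $E$.
Indeed, it vanishes at the other fixed points, and at $E$ it equals the product $\prod_{j<a}(t_a-t_j)$ of the tangent weights.
Also $\partial_i=p_i^*(p_i)_*$, where $p_i\colon\Fl\to\Fl_i$ is the $\PP^1$-bundle that forgets the $i$-th subspace (see \cite[Chapter 10]{AF}).

\smallskip
\emph{Step 2: a Bott--Samelson variety.}
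The permutation $w_0w$ has a reduced word $(i_1,\ldots,i_L)$ that is a concatenation $W_{n-1}W_{n-2}\cdots W_1$ of runs
$$
W_a=(a,a+1,\ldots,a+c_a-1),\qquad 0\le c_a\le n-a.
$$
Let $Y_k$ be the variety of sequences of flags $(F^0,\ldots,F^k)$ such that $F^0=E$ and $p_{i_l}(F^l)=p_{i_l}(F^{l-1})$ for $1\le l\le k$.
It is a tower of $\PP^1$-bundles, and $\mathsf B$ acts on it.
Let $\rho_k\colon Y_k\to\Fl$ record the last flag, and let $u_i(F^l)$ denote the pullback of $u_i$ along the flag $F^l$.
Put
$$
\theta_k\;:=\;\prod_{l=1}^k u_{i_l+1}(F^{l-1})\;\in\;A^*_{\mathsf T}(Y_k).
$$
Since $Y_k=Y_{k-1}\times_{\Fl_{i_k}}\Fl$, flat base change and the projection formula give
$$
(\rho_k)_*\theta_k\;=\;\partial_{i_k}\big(u_{i_k+1}\cdot(\rho_{k-1})_*\theta_{k-1}\big).
$$
As $w=w_0s_{i_1}\cdots s_{i_L}$ and the length drops at each step, \eqref{eq:P} yields $(\rho_L)_*\theta_L=P_w$.

\smallskip
\emph{Step 3: $\theta_L$ is the class of a subbundle.}
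We group the factors of $\theta_L$ by runs, as in the co-row construction of \cite{NW} (see also \cite[Appendix A]{CR}).
Let $G^a$ be the flag $F^l$ reached just before the run $W_a$.
All earlier letters exceed $a$, so $G^a_a=E_a$.
When the letter $a+j-1$ of $W_a$ is reached, the subspaces of dimensions $a+j-1$ and $a+j$ are still those of $G^a$.
Hence the run $W_a$ contributes
$$
\prod_{j=1}^{c_a}u_{a+j}(G^a)\;=\;c^{\mathsf T}_{c_a}\big((G^a_{a+c_a}/E_a)^\vee\big).
$$
Thus $\theta_L$ is the top Chern class of $\mathscr B:=\bigoplus_{a=1}^{n-1}(G^a_{a+c_a}/E_a)^\vee$.
This bundle is a $\mathsf B$-equivariant quotient of the trivial bundle with fiber
$$
U\;:=\;\bigoplus_{a=1}^{n-1}(V/E_a)^\vee.
$$
The weights of $U$ are the $t_j$, each with multiplicity $n-j$.

Let $\widetilde Z\subseteq Y_L\times U$ be the total space of the kernel of $U\to\mathscr B$.
It is irreducible, and its class in $A^*_{\mathsf T}(Y_L\times U)=A^*_{\mathsf T}(Y_L)$ is $\theta_L$.
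Its image $Z_w\subseteq\Fl\times U$ under the proper map $\rho_L\times\mathrm{id}$ is closed, irreducible, and $\mathsf B$-stable.
By Step 2,
\begin{equation}\label{eq:global}
P_w\;=\;\kappa\,[Z_w]\qquad\text{in }A^*_{\mathsf T}(\Fl\times U)
\end{equation}
for some integer $\kappa\ge0$.

\smallskip
\emph{Step 4: restriction to the slice.}
Sending a matrix to the flag spanned by its initial rows identifies $\Omega_v$ with an orbit in $\Fl$ of the Borel subgroup opposite to $\mathsf B$.
The $z_{ij}$-axis has weight $t_{v(i)}-t_j$, and $u_i$ restricts to $t_{v(i)}$.
In particular, $\Omega_v\times U=\Spec(R')$ with the stated grading.

By \cite[Lemma A.4]{KL}, there is a unipotent subgroup $\mathsf N\subset\mathsf B$, normalized by $\mathsf T$, whose action identifies $\mathsf N\times\Omega_v$ with an open subset $O\subseteq\Fl$.
The action then identifies $\mathsf N\times(\Omega_v\times U)$ with $O\times U$.
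Since $Z_w$ is $\mathsf N$-stable, its open subset $Z_w\cap(O\times U)$ corresponds to $\mathsf N\times Z$, where $Z:=Z_w\cap(\Omega_v\times U)$.
So $Z$ is integral or empty, and $[Z_w]$ restricts to $[Z]$.
Restricting \eqref{eq:global} gives
$$
(-1)^{\ell(w)}\,\bt^\delta K_{v,w}(\bt)=\kappa\,[Z].
$$
The left side is nonzero, because the $K$-polynomial of $\cN_{v,w}$ has constant term $1$ in the grading by simple roots.
Hence $\kappa>0$ and $Z\ne\varnothing$, and we take $\mathfrak q$ to be the ideal of $Z$.
\end{proof}

\begin{example}
For $v=3412$ and $w=1324$, the variety $\cN_{v,w}$ consists of the singular $2\times2$ matrices $z$, and $-\bt^\delta K_{v,w}=t_1^2t_2t_3\,(t_3t_4-t_1t_2)$.
Let $\phi$ be a column vector with weights $t_1,t_2$.
The complete intersection $z\phi=0$ has class $t_3t_4$.
Its component $\phi=0$ has class $t_1t_2$, so the other component has class $t_3t_4-t_1t_2$.
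\end{example}

The support of $K_{v,w}$ need not be $M$-convex, as this example shows.
However, it agrees with an $M$-convex set in all the directions that we need.

\begin{corollary}\label{cor:faces}
There is an $M$-convex set $C\subset\ZZ^n$ with the following properties for $\lambda\in\RR^n$.
\begin{enumerate}
\item[(i)] If $\lambda_b<\lambda_a$ whenever $b\prec a$, then $(\Supp K_{v,w})^\lambda=C^\lambda$, and the corresponding coefficients of $K_{v,w}$ all have the sign $(-1)^{\ell(w)}$.
\item[(ii)] If $\lambda_b\le\lambda_a$ whenever $b\prec a$, then $\lambda$ has the same maximum on $\Supp K_{v,w}$ and on $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Regrade $R'$ by the linear map $\ee_a\mapsto\sum_{b\preceq a}\ee_b$.
Since $\prec$ is transitive, every variable acquires a degree in $\NN^n\setminus\{\zero\}$.
Let $P:=(-1)^{\ell(w)}\bt^\delta K_{v,w}$, and let $\widetilde P$ be obtained from the polynomial $P$ by the substitution $t_a\mapsto\sum_{b\preceq a}t_b$.
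By Theorem \ref{thm:cycle}, $\widetilde P/\kappa$ is the multidegree of $\mathfrak q$ in the new grading.
So $\widetilde P$ has nonnegative coefficients, and $C:=\Supp(\widetilde P)-\delta$ is $M$-convex by Theorem \ref{thm:CCC}.

For $\lambda$ as in (i), the substitution sends each monomial to itself plus terms of smaller $\lambda$-weight.
Hence $P$ and $\widetilde P$ have the same terms of largest $\lambda$-weight, which proves (i).
For (ii), apply (i) to $\lambda+\epsilon(1,2,\ldots,n)$ and let $\epsilon>0$ tend to $0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We need one elementary observation about condition (A2).

\begin{lemma}\label{lem:star}
Let $D\subset\ZZ^m$ be a nonempty set in which any two distinct vectors differ by some $\ee_i-\ee_j$.
Then $D\subseteq\bc+\sigma\{\ee_1,\ldots,\ee_m\}$ for some $\bc\in\ZZ^m$ and some sign $\sigma$.
\end{lemma}

\begin{proof}
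After a translation we may assume that $\zero\in D$.
View each other vector $\ee_i-\ee_j\in D$ as the edge $(i,j)$ of a bipartite graph on two copies of $[m]$.
The hypothesis says that any two of these edges meet.
A bipartite graph has no triangles, so all edges share their first vertex $i$ or all share their second vertex $j$.
Take $(\bc,\sigma)=(\ee_i,-)$ or $(-\ee_j,+)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be the coordinate ring of $\cN_{v,w}$, which is positively graded by (A1).
As recalled in the proof of Corollary \ref{cor:gor}, it is a domain with rational singularities.
By Theorem \ref{thm:criterion}, it suffices to show that the maximal elements of the support of
$$
\K(A;\bq)\;=\;K_{v,w}(\bq^{\bd_1},\ldots,\bq^{\bd_n})
$$
form an $M$-convex set.

Let $\Delta\colon\ZZ^n\to\ZZ^m$ be the linear map with $\Delta(\ee_a)=\bd_a$.
Every exponent of $\K(A;\bq)$ has the form $\Delta(\mu)$ with $\mu\in\Supp K_{v,w}$.
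Put $\lambda_a:=|\bd_a|$, so that $|\Delta(\mu)|=\lambda\cdot\mu$.
By (A1), Corollary \ref{cor:faces}(i) applies to $\lambda$.
Thus no cancellation occurs in the top-degree part of $\K(A;\bq)$, and the support of this part is
$$
T\;:=\;\Delta(C^\lambda).
$$

We first show that $T$ is $M$-convex.
Write $C^\lambda=\prod_LC_L$ as in Remark \ref{rem:facts}(iii), and fix a level set $L$ of $\lambda$.
Distinct vectors $\bd_a$ with $a\in L$ have the same coordinate sum, so they are incomparable.
By (A2) and Lemma \ref{lem:star}, there are a vector $\bc$, a sign $\sigma$, and a map $\iota\colon L\to[m]$ such that $\bd_a=\bc+\sigma\ee_{\iota(a)}$ for all $a\in L$.
The coordinate sum is constant on $C_L$.
Hence, up to a sign and a translation, $\Delta(C_L)$ is the image of $C_L$ under $\ee_a\mapsto\ee_{\iota(a)}$.
By Remark \ref{rem:facts}(iv), each $\Delta(C_L)$ is $M$-convex, and so is their Minkowski sum $T$.

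We next show that every exponent of $\K(A;\bq)$ lies below a point of $T$.
Fix $I\subseteq[m]$ and put $\lambda^I_a:=\bd_a(I)$.
If $\lambda_a>\lambda_b$, then (A2) forces $\bd_a\ge\bd_b$, and so $\lambda_a^I\ge\lambda_b^I$.
Hence $\lambda$ and $\lambda^I$ both weakly decrease along some ordering of $[n]$.
By Remark \ref{rem:facts}(i), there is $\nu\in C^\lambda\cap C^{\lambda^I}$.
By (A1), Corollary \ref{cor:faces}(ii) applies to $\lambda^I$.
So every $\mu\in\Supp K_{v,w}$ satisfies
$$
\Delta(\mu)(I)\;=\;\lambda^I\cdot\mu\;\le\;\lambda^I\cdot\nu\;=\;\Delta(\nu)(I)\;\le\;\rk_T(I).
$$
Since $I$ was arbitrary, Remark \ref{rem:facts}(ii) shows that $\Delta(\mu)$ lies below a point of $T$.
Therefore $T_A=T$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:roots}]
The polynomial in question is $\G^\bd_{v,w}$ for $\bd_a=\ee_1+\cdots+\ee_{a-1}$ (see \cite[\S4]{WY}), so Theorem \ref{thm:main} applies.
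In the proof above we have $\lambda_a=a-1$.
All level sets are singletons, so $C^\lambda$ is a single point, and hence so is $T_A$.
\end{proof}

\appendix

\section{Sharpness of the main theorem}\label{sec:sharp}

The first two examples use the $2\times3$ matrices of rank at most one.
If the $(i,j)$ entry has character $a_ib_j$, then the Eagon--Northcott resolution gives the $K$-polynomial
\begin{equation}\label{eq:EN}
1-a_1a_2\,(b_1b_2+b_1b_3+b_2b_3)+a_1a_2\,(a_1+a_2)\,b_1b_2b_3.
\end{equation}

\begin{example}[Condition (A2)]
Let $v=45123$, $w=14235$, and $\bd=(\zero,\zero,\zero,\bp,\bp')$ with $\bp,\bp'\in\NN^m\setminus\{\zero\}$.
Condition (A1) holds, and $\bp-\bp'$ can be any vector of $\ZZ^m$.
By \eqref{eq:EN}, the $K$-polynomial is
$$
1-3\bq^{\bp+\bp'}+\bq^{2\bp+\bp'}+\bq^{\bp+2\bp'}.
$$
If $\bp$ and $\bp'$ are incomparable, the maximal exponents are $2\bp+\bp'$ and $\bp+2\bp'$.
These two points form an $M$-convex set only if $\bp-\bp'=\ee_i-\ee_j$ for some $i,j$.
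So here the support is $M^\natural$-convex if and only if (A2) holds.
\end{example}

\begin{example}[The Lorentzian property]
In $S_{13}$, let
$$
w=(1,4,2,3,5,6,\ldots,13),\qquad v=(4,13,1,2,3,5,6,\ldots,12),
$$
and use the grading by simple roots, so that $t_a=q_1\cdots q_{a-1}$.
The $K$-polynomial is \eqref{eq:EN} with $a_1=t_4$, $a_2=t_{13}$, and $b_j=t_j^{-1}$.
It has degree three in $q_3$, and the coefficient of $q_3^3$ is $q_1q_2^2\,(f+f^2)$, where $f=q_4\cdots q_{12}$.
The sign-corrected polynomial $\G^\bd_{v,w}(-\bx)$ is obtained by setting $\bq=\one+\bx$.
For distinct $i,j\in\{4,\ldots,12\}$, its coefficients at
$$
x_3^3,\qquad x_3^3x_i,\qquad x_3^3x_i^2,\qquad x_3^3x_ix_j
$$
are therefore $2$, $3$, $1$, and $5$.

Homogenize this polynomial in degree $d$ with a variable $x_0$, and normalize it by $\bx^\ba\mapsto\bx^\ba/\ba!$.
Differentiate three times in $x_3$ and $d-5$ times in $x_0$.
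The Hessian of the resulting quadratic form has entries $H_{00}=2$, $H_{0i}=3$, $H_{ii}=1$, and $H_{ij}=5$.
On the plane spanned by $\ee_0$ and $\ee_4+\cdots+\ee_{12}$ it has the matrix
$$
\begin{pmatrix}2&27\\27&369\end{pmatrix},
$$
whose determinant is $9>0$.
So the Hessian has at least two positive eigenvalues, and the normalized homogenization is not Lorentzian in the sense of \cite{BH}.
\end{example}

Finally, consider an arbitrary finite root system.
Let $(i_1,\ldots,i_L)$ be a reduced word of $v$, and put $\beta_k:=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$.
In the grading by simple roots, the formula of Graham and Willems (see \cite{Willems,Knutson}) reads
\begin{equation}\label{eq:GW}
(-1)^{\ell(w)}\,\K(\cN_{v,w};\one+\bx)\;=\;\sum_J\ \prod_{k\in J}\big((\one+\bx)^{\beta_k}-1\big),
\end{equation}
where $J\subseteq[L]$ runs over the subwords with Demazure product $w$.
Every summand has nonnegative coefficients.
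Hence the maximal elements of the support are the maximal vectors among the sums $\sum_{k\in J}\beta_k$.
In type $A$, Corollary \ref{cor:roots} says that one of these sums dominates all the others.

Definition \ref{def:adm} makes sense in any type.
A linear map from the root lattice to $\ZZ^m$ is admissible for $v$ if it sends each $\beta_k$ into $\NN^m\setminus\{\zero\}$, and sends each root into $\pm\NN^m$ or to some $\ee_i-\ee_j$.

\begin{proposition}
In types $D_n$ $(n\ge5)$, $E_6$, $E_7$, and $E_8$, there is a Kazhdan--Lusztig variety whose twisted $K$-polynomial, for the grading by simple roots, does not have $M^\natural$-convex support.
In type $D_4$ the same happens for some admissible grading.
\end{proposition}

\begin{proof}
Label the diagram $D_5$ so that its edges are $12$, $23$, $34$, $35$.
Let $v$ be the product of the word $(1,2,4,3,2,4,5,3,2,4)$.
In the basis of simple roots, the roots $\beta_k$ are as follows.
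$$
\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
i_k&1&2&4&3&2\\
\beta_k&10000&11000&00010&11110&00110
\end{array}
$$
$$
\begin{array}{c|ccccc}
k&6&7&8&9&10\\ \hline
i_k&4&5&3&2&4\\
\beta_k&11100&11111&11211&11101&00111
\end{array}
$$
They are all positive, so the word is reduced.

Let $w:=s_2s_4s_3s_2s_4$, and let $J$ be a subword with Demazure product $w$.
Then $J$ avoids the letters $1$ and $5$, so $J\subseteq J_0:=\{2,3,4,5,6,8,9,10\}$.
Every reduced word of $s_3s_2s_4s_3$ contains the letter $3$ twice, so $s_3s_2s_4s_3\not\le w$.
Hence $J$ omits at least one of the positions $4,5,6,8$.
On the other hand, $J_0\setminus\{5\}$ and $J_0\setminus\{6\}$ spell $(2,4,3,4,3,2,4)$ and $(2,4,3,2,3,2,4)$.
A braid move in the three middle letters shows that both have Demazure product $w$.

Put $\Sigma:=\sum_{k\in J_0}\beta_k$.
We have $\beta_4,\beta_8\ge\beta_5$, while $\beta_5$ and $\beta_6$ are incomparable.
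So the maximal elements of the support are exactly $\Sigma-\beta_5$ and $\Sigma-\beta_6$.
Their coordinate sums differ, and by Remark \ref{rem:facts}(v) the support is not $M^\natural$-convex.

Formula \eqref{eq:GW} is unchanged when $D_5$ is embedded in a larger diagram, which proves the first assertion.
For the diagram $D_4$ on the nodes $2,3,4,5$, delete the first letter of the word.
Grade by $\alpha_2\mapsto\ee_1+\ee_2$ and $\alpha_i\mapsto\ee_i$ for $i=3,4,5$.
This grading is admissible and produces the same polynomial.
\end{proof}

\end{document}
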